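# The isomorphism problem for Schubert varieties in partial flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to isomorphism the complex Schubert varieties in all partial flag varieties of all Kac–Moody groups. Two of them are isomorphic if and only if their Bruhat intervals, weighted by Chevalley coefficients, are isomorphic. Equivalently, their cohomology rings with Schubert bases are isomorphic, or their reduced words are foldings of one common word. This solves a problem of Richmond and Slofstra. We also disprove a conjecture of Y. Chen.

## 1. Introduction

### Previous results

Develin, Martin and Reiner [DMR] raised the isomorphism problem for Schubert varieties and solved it for a class of smooth ones in type A. Richmond and Slofstra [RS] solved it in full flag varieties $G/B$ of Kac–Moody type, in terms of *Cartan equivalence*. They observed that this criterion fails in $G/P$, and left that case as an open problem.

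To my knowledge, the strongest results for $G/P$ are the following, all in finite type.

- Richmond, Țarigradschi and Xu [RTX] classified cominuscule Schubert varieties, extending work of Țarigradschi and Xu on Grassmannians.
- L. Chen, Lai and Xu [CLX] classified adjoint and coadjoint Schubert varieties, using Hasse diagrams given by the Chevalley formula.
- Y. Chen [Ch] treated minimal parabolic subgroups and Schubert surfaces. He proved that Cartan equivalences and certain foldings by diagram automorphisms give isomorphisms, and noted that no converse for folding was known.

We solve the problem for every parabolic subgroup and every generalized Cartan matrix, symmetrizable or not. The result is new even in type A.

### The classification

Let $A=(a_{ij})$ be a generalized Cartan matrix, with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and Weyl group $W$. Let $\lambda$ be a dominant integral weight. Put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ and $J=\{i:\lambda_i=0\}$. We identify $W/W_J$, with its Bruhat order, with the orbit $W\lambda$.

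A *datum* is a triple $D=(A,\lambda,w)$ with $w\in W\lambda$. It defines a Schubert variety $X\subset G/P_J$ with an ample line bundle $L$. Every Schubert variety comes from a datum with all $\lambda_i\in\{0,1\}$.

Put $P(w)=\{x\in W\lambda:x\le w\}$. Each cover $x\lessdot y$ has the form $y=s_\beta x$ for a unique positive real root $\beta$. Its *weight* is $\langle x,\beta^\vee\rangle>0$.

Write $h_i(x)=\langle x,\alpha_i^\vee\rangle$. A *word* for $w$ is a sequence $i_1,\dots,i_l$ such that
$$x_0=\lambda,\qquad x_n=s_{i_n}x_{n-1},\qquad c_n:=h_{i_n}(x_{n-1})>0,\qquad x_l=w.$$
These are the reduced words of the minimal coset representative, read from right to left.

**Definition.** Let $\tilde D$ be a datum with a word $k_1,\dots,k_l$ in which every index of $\tilde A$ occurs. We say that $\tilde D$ *unfolds* $D$ if there is a map $\pi$ on indices such that $i_n=\pi(k_n)$ is a word for $w$ and, for every $n$:

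- **(U1)** $\lambda_{i_n}=\sum_{\pi k=i_n}\tilde\lambda_k$;
- **(U2)** $a_{i_ni_m}=\sum_{\pi k=i_n}\tilde a_{kk_m}$ for all $m\le n$;
- **(U3)** $\tilde h_k(\tilde x_{n-1})=0$ whenever $\pi k=i_n$ and $k\ne k_n$.

If $\pi$ is injective, we call it a *Cartan equivalence*. For $\lambda_i\in\{0,1\}$ this is the notion of [RS, Ch]. A non-injective example is $\mathbb P^3$: for $\lambda=\omega_1$, the word $1,2,3$ in $A_3$ unfolds the word $1,2,1$ in $C_2$.

**Theorem 1.** *For any two data $D,D'$ the following are equivalent.*

(a) *$(X,L)\cong(X',L')$.*

(b) *$P(w)\cong P(w')$ as posets with weighted covers.*

(c) *Some datum unfolds both $D$ and $D'$.*

*If all $\lambda_i$ and $\lambda'_i$ lie in $\{0,1\}$, these are also equivalent to each of the following.*

(d) *$X\cong X'$ as varieties.*

(e) *There is a graded ring isomorphism $H^*(X,\mathbb Z)\cong H^*(X',\mathbb Z)$ matching the Schubert bases.*

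In (c), the word for $w$ may be prescribed arbitrarily. Section 6 derives a normal form, shows that Cartan equivalence suffices for symmetric Cartan matrices, and gives a counterexample to [Ch, Conjecture 1.5].

### Sharing a word

Burrull [Bu], building on Stembridge [St], realizes the Bruhat order of $A_n$ as a lower interval of $B_n$. He reads one reduced word in both Coxeter systems, and the word is chosen so that the interval below it does not detect the double bond.

Unfoldings similarly share a word, with letters allowed to split, and we show that they account for all isomorphisms between Schubert varieties. In the proof, we lower each nonzero Cartan entry that the word does not detect to $-1$. This normalization, called *tightness* below, is essential to the induction.

## 2. Preliminaries

Write $\lambda-x=\sum d_i(x)\alpha_i$, so that $h_i=\lambda_i-\sum_j a_{ij}d_j$. Each $d_i$ is nonnegative and order preserving. Indices $i,j$ are *adjacent*, or *neighbours*, if $a_{ij}<0$.

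We call $i$ an *ascent* of $x$ if $h_i(x)>0$, and a *descent* if $h_i(x)<0$. A cover $x\lessdot s_ix$ is an *edge*, or an *$i$-edge*.

We use the subword and lifting properties [BB] freely. In particular, $P(y)$ is $s_i$-stable if $h_i(y)\le0$, and $P(s_iy)=P(y)\cup s_iP(y)$ if $h_i(y)>0$. For real roots $\beta,\gamma$, the integers $\langle\beta,\gamma^\vee\rangle$ and $\langle\gamma,\beta^\vee\rangle$ have the same sign [MP, Ch. 5].

**Lemma 2.** *An isomorphism of weighted posets $P(w)\to P(w')$ takes edges to edges.*

*Proof.* Along a cover with root $\beta$ and weight $c$, the function $\sum_i d_i$ increases by $c\cdot\operatorname{ht}\beta$. This is at least $c$, with equality exactly for edges. Every $y$ is reached from $\lambda$ along edges. So $\sum_i d_i(y)$ is the largest total weight of a saturated chain from $\lambda$ to $y$. Hence this function, and with it the set of edges, is determined by the weighted poset. ∎

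The next lemma is a case of the known fact that a lower interval meets a parabolic coset in an interval.

**Lemma 3.** *An element outside $P(u)$ is joined by an edge to at most one element of $P(u)$.*

*Proof.* It suffices to prove the following in $W$: if $y$ has left descents $i\ne j$ and $s_iy,s_jy\le u$, then $y\le u$. We use induction on $\ell(u)$.

Write $y=w_{ij}y_0$, where $w_{ij}$ is the longest element of $\langle s_i,s_j\rangle$ and $y_0$ is minimal in its coset. Choose a simple reflection $t$ with $ut<u$. By Deodhar's lemma there are two cases.

If $y_0t\in\{s_iy_0,s_jy_0\}$, then $yt\in\{s_iy,s_jy\}$, so $y\le u$ by lifting.

Otherwise $y_0t$ is minimal in its coset. Put $y^-=w_{ij}\min(y_0,y_0t)$. By lifting, $s_iy^-,s_jy^-\le ut$. By induction $y^-\le ut$, so $y\le u$. ∎

We also need a form of the usual positivity of the Tits cone on imaginary coroots.

**Lemma 4.** *Let $\beta_1,\dots,\beta_n$ be positive real roots and $\eta=\sum m_a\beta_a^\vee$, with all $m_a>0$. Suppose that $\langle\beta_a,\eta\rangle\le0$ for all $a$. If $x\in W\lambda$ is not fixed by all the $s_{\beta_a}$, then $\langle x,\eta\rangle>0$.*

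*Proof.* If $\langle x,\beta_a^\vee\rangle<0$, replace $x$ by $s_{\beta_a}x$. This lowers $x$ in Bruhat order and does not increase $\langle x,\eta\rangle$. When the process stops, the numbers $\langle x,\beta_a^\vee\rangle$ are nonnegative and not all zero. ∎

The hypothesis holds with all $m_a=1$ if the roots form a *cycle*. This means that $n\ge3$, cyclically consecutive roots pair negatively, and all other pairs of distinct roots pair nonpositively.

**Lemma 5.** *Let $\Gamma$ be a set of indices with $h_k(y)=0$ for all $k\in\Gamma$. Suppose that a word for $y$ contains a letter of $\Gamma$. Let $j$ be its last letter lying in or adjacent to $\Gamma$. Then $j\notin\Gamma$, and there are a positive real root $\gamma$ and an integer $b>0$ such that:*

- *$z:=s_\gamma y=y+b\gamma$ satisfies $z<y$ and $\langle z,\gamma^\vee\rangle=b$;*
- *for $k\in\Gamma$, we have $\langle\gamma,\alpha_k^\vee\rangle=a_{kj}$, $\;h_k(z)=ba_{kj}$ and $d_k(z)=d_k(y)$;*
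- *if $i\ne j$ is adjacent to $\Gamma$, then $\langle\gamma,\alpha_i^\vee\rangle\le0$.*

*Proof.* If $j\in\Gamma$, the later letters would not change $h_j$, giving $h_j(y)<0$. So $j\notin\Gamma$. Let $b$ be the weight of the step $j$, let $\rho$ be the product of the later reflections, and put $\gamma=\rho\alpha_j$. Then $\rho$ fixes $\alpha_k^\vee$ for $k\in\Gamma$, and $\gamma$ is supported on $j$ and the later letters. All assertions follow. ∎

### Geometric input

We use three standard facts. For (G1) and (G2), see [Ku, Chs. VII, VIII, XI].

**(G1)** The Schubert variety $X_x$ embeds in $\mathbb P(V_x)$ with $L=\mathcal O(1)$, where $V_x$ is the Demazure module in the maximal integrable module of highest weight $\lambda$. The space $V_x^*$ is the space of sections of $L$ on $X_x$, and also on any Bott–Samelson resolution. If $h_i(x)\le0$, then $V_x$ and $X_x$ are stable under the $i$-th copy of $SL_2$. If $h_i(x)>0$, then $X_{s_ix}=SL_2\cdot X_x$.

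In the latter case, projecting the resolution of $X_{s_ix}$ to $\mathbb P^1$ gives $V_{s_ix}=\mathcal DV_x$. Here, for a module $M$ over the Borel subgroup of $SL_2$, we write $\mathcal DM=(\operatorname{Ind}M^*)^*$. It is the universal finite-dimensional $SL_2$-module receiving a map from $M$. The tensor identity says that $\mathcal D(M\otimes S)=\mathcal DM\otimes S$ for an $SL_2$-module $S$.

**(G2)** The Chevalley formula says that $c_1(L)\cap[X_y]$ is the sum of the $[X_x]$ over $x\lessdot y$, with the weights as coefficients.

**(G3)** The Schubert classes are the primitive generators of the extremal rays of the cone of effective cycles [FMSS]. Hence isomorphisms of Schubert varieties preserve Schubert bases, as already used in [RS, RTX].

## 3. Unfoldings give isomorphisms

Let $\tilde D$ unfold $D$. By (U2) with $m=n$, letters in the same fibre of $\pi$ are never adjacent. Induction using (U1)–(U3) gives $\tilde c_n=c_n$.

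**Proposition 6.** *We have $(\tilde X,\tilde L)\cong(X,L)$. Moreover, there is an isomorphism of weighted posets $\psi:P(\tilde w)\to P(w)$ with $d_i\circ\psi=\sum_{\pi k=i}\tilde d_k$. It sends $\tilde x_n$ to $x_n$ and $k$-edges to $\pi(k)$-edges.*

*Proof.* Write $V_n,X_n$ for $V_{x_n},X_{x_n}$, and similarly with tildes. Put $E_i=\sum_{\pi k=i}\tilde e_k$ and $F_i=\sum_{\pi k=i}\tilde f_k$. Grade $V_n$ by the $d_i$, and $\tilde V_n$ by the sums $\sum_{\pi k=i}\tilde d_k$. We construct graded linear isomorphisms $\Phi_n:V_n\to\tilde V_n$ with
$$\Phi_ne_i=E_i\Phi_n,\qquad \Phi_n(X_n)=\tilde X_n.$$
The case $n=0$ is trivial.

Suppose $\Phi_{n-1}$ is given, and let $i=i_n$. Let $G_1$ be the $SL_2$ of the letter $k_n$. Let $G_2$ be $SL_2$ acting diagonally through the other letters of $\pi^{-1}(i)$. These two actions commute. By (U3) and (G1), $G_2$ preserves $\tilde V_{n-1}$ and $\tilde X_{n-1}$.

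Decompose $\tilde V_{n-1}=\bigoplus M_a\otimes S_a$, where the $S_a$ are simple $G_2$-modules and the Borel subgroup of $G_1$ acts on the $M_a$. Then $\tilde V_n=\bigoplus\mathcal DM_a\otimes S_a$. By the tensor identity, this is also $\mathcal D\tilde V_{n-1}$ for the diagonal $SL_2\subset G_1\times G_2$, whose Lie algebra is generated by $E_i$ and $F_i$.

By (U1) and (U2), $\Phi_{n-1}$ intertwines $\alpha_i^\vee$ with $[E_i,F_i]$. It therefore extends to an $SL_2$-isomorphism $\Phi_n$, given by
$$\Phi_n(f_i^a\xi)=F_i^a\Phi_{n-1}(\xi)\qquad(\xi\in V_{n-1}).$$
This map is graded. It intertwines $e_j$ with $E_j$ for $j\ne i$, since $[e_j,f_i]=0=[E_j,F_i]$. Since $G_2$ preserves $\tilde X_{n-1}$, we get
$$\Phi_n(X_n)=SL_2\cdot\tilde X_{n-1}=G_1\cdot\tilde X_{n-1}=\tilde X_n.$$

Now identify $X$ with $\tilde X$. The Borel subgroup $B$ acts through the group generated by the grading torus and the one-parameter groups $\exp(te_i)$. This group lies in the image of $\tilde B$. So each $\tilde B$-orbit is a union of $B$-orbits. Both numbers of orbits equal the Euler characteristic of $X$, so the orbits coincide.

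This defines $\psi$, which preserves weights by (G2). Comparing the torus-fixed points of a cell gives the formula for $d_i\circ\psi$, and the last assertion follows from it. ∎

## 4. The fibres of an unfolding

Let $t(k)$ be the first position of the letter $k$ in the word of $\tilde D$. A *parent* of $k$ is a neighbour $j$ with $t(j)<t(k)$. Condition (U3) gives:

> (†) If a position $m<t(r)$ carries a letter in the fibre of $r$, then $\tilde\lambda_r=0$ and no neighbour of $r$ occurs at or before position $m$.

Indeed, $\tilde h_r(\tilde x_{m-1})=\tilde\lambda_r+\sum_{a<m}|\tilde a_{rk_a}|c_a$ must vanish.

**Lemma 7.** *Each fibre of $\pi$ has at most two letters. If $\{k,r\}$ is a fibre with $t(k)<t(r)$, there is a letter $j$ with the following properties.*

(i) *$j$ is the only neighbour of $k$ occurring between positions $t(k)$ and $t(r)$. Moreover $t(k)<t(j)$, $\tilde a_{kj}=\tilde a_{jk}=-1$ and $\tilde\lambda_j=0$.*

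(ii) *$r$ has a parent, and all its parents lie in the fibre of $j$.*

(iii) *Every maximal sequence that starts at $r$ and repeatedly passes to a parent contains $k$.*

*Proof.* Order each fibre by $t$. Let $k$ be the first letter of a fibre and $r$ a later one. By induction on $t(r)$, we prove (i)–(iii) and that $r$ is the second letter.

Since $\tilde\lambda_r=0$ and $c_{t(r)}>0$, the letter $r$ has a parent. Let $j'$ be any parent, and let $m$ be the last position of $k$ before $t(r)$. By (†), $t(j')>m$. By (U2), $a_{\pi r,\pi j'}<0$, hence $a_{\pi j',\pi k}<0$. By (U2) again, the fibre of $j'$ contains a neighbour $j$ of $k$. By (†), $t(j)\le t(j')$.

Suppose that $t(j)<m$. Then the induction hypothesis applies to the pair $j,j'$, and $k$ is the letter given by (i) for that pair. So $t(j)<t(k)$, $\tilde a_{kj}=-1$, and $j'$ has a parent in the fibre of $k$. Thus $j'$ has two neighbours in that fibre, namely this parent and $r$. By (†), the only neighbour of $j$ there is $k$. Now (U2) gives both $a_{\pi r,\pi j}\le-2$ and $a_{\pi r,\pi j}=-1$, a contradiction.

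Hence $t(j)>m$. Condition (U3) at position $t(r)$ gives the first equality in
$$c_m=\sum_{m<a<t(r)}|\tilde a_{kk_a}|c_a\ \ge\ c_{t(j)}=\tilde\lambda_j+\sum_{a<t(j)}|\tilde a_{jk_a}|c_a\ \ge\ c_m.$$
So equality holds throughout. This shows that $m=t(k)$, that $k$ is the only parent of $j$, and that (i) holds. In particular $j$ does not depend on $j'$, which gives (ii). By induction, every maximal parent sequence from $j'$ contains $j$, and hence $k$. This gives (iii).

Finally, suppose that the fibre contains a letter $r'$ between $k$ and $r$. By induction $r'$ is unique, and (i) and (ii) hold for $k,r'$, necessarily with the same $j$. Using (†), we get $t(j)<t(r')<t(j')$. So $j,j'$ are the first two letters of their fibre, and $j$ is a parent of $r'$.

By (i) and (ii) for the pair $j,j'$, the letter $j'$ has a parent in the fibre of $r'$. By (†) this parent is not $k$, so it is $r'$. Thus $r'$ has two neighbours in the fibre of $j$. But $k$ has only the neighbour $j$ there, and $\tilde a_{jk}=-1$. This contradicts (U2) at position $t(j')$. ∎

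## 5. Constructing a common unfolding

Fix an isomorphism of weighted posets and use it to identify $P=P(w)$ with $P(w')$. By Lemma 2, each edge of $P$ is an $i$-edge for $D$ and an $i'$-edge for $D'$. Call $(i,i')$ its *colour*.

**Lemma 8.** *Let $y\lessdot s_iy$ be an edge of $P$. If $x\le y$ and $s_ix\not\le y$, then the edge $x\lessdot s_ix$ has the same colour. This applies in particular if $x\lessdot y$ and $i$ is an ascent of $x$.*

*Proof.* Let the colour be $(i,i')$. The element $s_ix$ lies in $P(s'_{i'}y)\setminus P(y)$, so an $i'$-edge joins it to $P(y)$. By Lemma 3, this edge ends at $x$. In the special case, $s_ix$ has the same rank as $y$ and differs from it. ∎

Call a datum with a word *tight* if $a_{kr}\in\{0,-1\}$ whenever $k\ne r$ and no occurrence of $k$ comes after an occurrence of $r$.

**Proposition 9.** *Fix a word for $w$, and let $k_n$ be the colour of $x_{n-1}\lessdot x_n$. There is a tight datum with word $k_1,\dots,k_l$ that unfolds $D$ and $D'$ through the two coordinate projections.*

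We use induction on $l$, the case $l=0$ being trivial. The proof occupies the rest of this section.

### 5.1. Setup

Put $v=x_{l-1}$, $Q=P(v)$ and $p=k_l=(i,i')$. By induction there is a tight common unfolding with word $k_1,\dots,k_{l-1}$.

Proposition 6 gives two identifications of its poset with $Q$, one through $D$ and one through $D'$. Both send the $n$-th point of the word to $x_n$. They agree on $P(x_n)$ by induction on $n$: an element of $P(x_n)\setminus P(x_{n-1})$ is determined by the unique element of $P(x_{n-1})$ joined to it by an edge. So the $k$-edges of the unfolding are exactly the edges of $Q$ of colour $k$.

**Notation.** In this section $a_{kr},h_k,d_k$ and all roots refer to this unfolding, and we write $kx$ for $s_kx$. Quantities belonging to $D$ and $D'$ carry bars. A function on $Q$ is *integral affine* if it is an integer combination of $1$ and the $d_k$. By Proposition 6, $\bar h_i$ and $\bar h'_{i'}$ are integral affine.

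For a colour $k$, define a function $H_k$ on $P$. If $x$ is the lower or upper end of an edge of $P$ of colour $k$ and weight $c$, put $H_k(x)=c$ or $-c$ respectively. Otherwise put $H_k(x)=0$.

Let $K$ be the set of colours of $Q$, other than $p$, with first coordinate $i$. Define $K'$ likewise using the second coordinate $i'$. These sets are disjoint. The poset $P$ is stable under $\bar s_i$ and $\bar s'_{i'}$. By Lemma 8, every $i$-edge or $i'$-edge of $P$ not contained in $Q$ has colour $p$. Hence
$$\bar h_i=H_p+\sum_{k\in K}H_k,\qquad \bar h'_{i'}=H_p+\sum_{k\in K'}H_k.\tag{1}$$
At each point, at most one term of each right-hand side is nonzero.

For $k\in K\cup K'$, put $g_k=h_k-H_k$ on $Q$. Thus $g_k(x)=0$ if $kx\in Q$, and $g_k(x)=h_k(x)>0$ otherwise. We record four facts.

- **(F1)** If $d_k(x)=d_k(v)$, then $g_k(x)=\max(h_k(x),0)$.
- **(F2)** If $g_k(y)=0$, then $g_k=0$ on $P(y)$.
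- **(F3)** If $k=k_m$ with $m<l$, then $g_k=0$ on $P(x_m)$.
- **(F4)** Suppose that $r$ is adjacent to $k$, that $x,rx\in Q$, and that $h_k(x)<0<h_r(kx)$. Then $g_k(rx)=0$.

Fact (F1) holds because $d_k$ is order preserving. Facts (F2) and (F3) follow from lifting.

For (F4), assume by symmetry that $k\in K$, and write $r=(q,q')$. Then $q\ne i$, since $r$ is adjacent to $k$. The $r$-edges at $kx$ and $x$ have different weights, so $\bar a_{qi}\ne0$. Both $i$ and $q$ are ascents of $kx$ in $D$. It follows that $i$ is an ascent of each element of the chain $kx\lessdot rkx\lessdot rx$. By Lemma 8, applied twice, the $i$-edge at $rx$ has colour $k$. So $g_k(rx)=0$.

### 5.2. The key step

**Claim.** *We have $g_k=0$ on $Q$ for all $k\in K\cup K'$.*

Suppose not. By (F2) and (F3), there is a least $n$, with $1\le n<l$, for which
$$N=\{k\in K\cup K':g_k(x_n)>0\}$$
is nonempty. Put $u=x_{n-1}$, $r=k_n$ and $c=c_n$.

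By (F2), all the $g_k$ vanish on $P(u)$, and those with $k\notin N$ vanish on $P(ru)$. By (F3), a letter $k\in N$ occurs only before position $n$, so $d_k(u)=d_k(v)$. By (F1), $h_k(u)\le0<h_k(ru)$, so $k$ is adjacent to $r$. Also, (1) gives:

> (∗) At each point of $P(u)$, at most one $h_k$ with $k\in K$ is nonzero, and likewise for $K'$.

Put $\varepsilon_k=1$ on $K$ and $\varepsilon_k=-1$ on $K'$. By (1), the function
$$\Delta=\sum_{k\in K\cup K'}\varepsilon_kg_k=\sum_{k\in K\cup K'}\varepsilon_kh_k-\bar h_i+\bar h'_{i'}$$
is integral affine. It vanishes at $x_0,\dots,x_{n-1}$. Therefore
$$\Delta=\sum_{k\in N}\varepsilon_kg_k=\kappa\,d_r\quad\text{on }P(ru),\tag{2}$$
where $\kappa\in\mathbb Z$, and $\kappa=0$ if $r$ occurs before position $n$.

#### Case 1: $r$ does not occur before position $n$

By tightness, $a_{kr}=-1$ for all $k\in N$. Let $m$ be the first position carrying a letter of $N$, and let $z\in\{u,x_m\}$. Then $h_r(z)>0$. For $k\in N$ we have $h_r(z)\ge d_k(z)\ge-h_k(z)$, so
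$$h_k(rz)=h_k(z)+h_r(z)\ge0.$$
If this number is positive, then $krz$ has a word in which $k$ follows $r$. By the subword property, $krz\notin Q$. So in either case $g_k(rz)=h_k(z)+h_r(z)$.

Since $d_r(rz)=h_r(z)$, equation (2) gives
$$\sum_{k\in N}\varepsilon_kh_k(z)=\kappa'h_r(z),$$
with the same integer $\kappa'$ for both choices of $z$.

For $z=u$, each $h_k(u)$ lies in $(-c,0]$. By (∗), the left side has absolute value less than $c=h_r(u)$. Hence $\kappa'=0$.

For $z=x_m$, we have $h_{k_m}(z)<0$. The other letters of $N$ with the same sign $\varepsilon$ have $h_k(z)=0$, by (∗). Those with the opposite sign have not yet occurred, so they have $h_k(z)\ge0$. The left side is therefore nonzero, a contradiction.

#### Case 2: $r$ occurs before position $n$

Now $\Delta=0$ on $P(ru)$. In particular $N$ meets both $K$ and $K'$. Put
$$S=\sum_{k\in N\cap K}|a_{kr}|,\qquad S'=\sum_{k\in N\cap K'}|a_{kr}|.$$

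Call $z\in P(u)$ *admissible* if $h_r(z)>0$ and $d_k(z)=d_k(v)$ for all $k\in N$. The point $u$ is admissible. We need two observations.

**(A)** *If $z$ is admissible and has a descent $k\in N$, then $h_r(kz)\le0$.*

Otherwise $h_r(z)>|h_k(z)|$, so $h_k(rz)>0$. Then (F1) contradicts (F4).

**(B)** *An admissible $z$ cannot have two descents $k,k'\in N$ with $h_k(rz)>0$ and $h_{k'}(rz)>0$.*

Suppose it does. By (A),
$$h_r(z)\le|a_{rk}|\,|h_k(z)|<a_{rk}a_{kr}\,h_r(z).$$
So $a_{rk}a_{kr}\ge2$, and similarly for $k'$. Lemma 4 then applies to
$$\eta=|a_{rk}|\alpha_k^\vee+2\alpha_r^\vee+|a_{rk'}|\alpha_{k'}^\vee.$$
But $\langle z,\eta\rangle=h_r(kz)+h_r(k'z)\le0$, a contradiction.

By (B), $u$ has at most one descent in $N$.

**Case 2a: $u$ has no descent in $N$.** Then $\Delta(ru)=0$ gives $S=S'$. Apply Lemma 5 to $u$ and $\Gamma=N$, obtaining $j,b,\gamma,z$. Each $h_k(z)$ with $k\in N$ is either $0$ or at most $-b$. At least one $k\in N$ is a descent of $z$. Moreover,
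$$h_r(z)=c+b\langle\gamma,\alpha_r^\vee\rangle.$$

Suppose that $\langle\gamma,\alpha_r^\vee\rangle>0$. Then $j=r$ and $h_r(z)>b$. Every $k\in N$ is a descent of $z$, and $h_k(rz)=|a_{kr}|(h_r(z)-b)>0$. This contradicts (B).

So $\langle\gamma,\alpha_r^\vee\rangle\le0$. Fix a descent $k\in N$ of $z$. We have $h_r(z)>0$. This is clear if the pairing is zero. Otherwise Lemma 4, for the cycle $\alpha_r,\gamma,\alpha_k$, gives $h_r(z)+b+h_k(z)>0$. Thus $z$ is admissible.

If $k$ is the only descent of $z$ in $N$, then (F1) and $S=S'$ give
$$\Delta(rz)=-\varepsilon_k\min\bigl(|h_k(z)|,\ |a_{kr}|h_r(z)\bigr)\ne0,$$
a contradiction.

If $k'\in N$ is a second descent, then $s_k\alpha_r,\gamma,\alpha_{k'}$ form a cycle. The sum of their coroots pairs with $z$ to $h_r(kz)+b+h_{k'}(z)$. By (A) this is at most $0$, contradicting Lemma 4.

**Case 2b: $u$ has exactly one descent $k\in N$.** By symmetry assume $k\in K$. Put $N'=N\cap K'$. From $\Delta(ru)=0$ and $h_k(ru)>0$ we get
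$$h_k(u)=-\sigma c,\qquad\text{where }\sigma=S-S'\text{ and }1\le \sigma<|a_{kr}|.$$

Suppose that $\sigma|a_{rk}|\ge2$. Then $a_{rk}a_{kr}\ge3$. For any $k'\in N'$, Lemma 4 applies to $\eta=|a_{rk}|\alpha_k^\vee+2\alpha_r^\vee+\alpha_{k'}^\vee$. But $\langle u,\eta\rangle=(2-\sigma|a_{rk}|)c\le0$. Therefore
$$S=S'+1,\qquad a_{rk}=-1,\qquad |a_{kr}|\ge2,\qquad h_k(u)=-c.$$

No $k'\in N'$ is adjacent to $k$, since the cycle $\alpha_k,\alpha_r,\alpha_{k'}$ would violate Lemma 4 at $u$. So $y=ku$ is fixed by all the reflections of $\Gamma=\{r\}\cup N'$. Also $h_k(y)=c$ and $d_r(y)>0$.

Apply Lemma 5 to $y$ and $\Gamma$, obtaining $j,b,\gamma$ and a point $z_0<y$. Put $z=kz_0\in P(u)$ and $\theta=h_r(z)$. Then
$$h_k(z_0)=c+b\langle\gamma,\alpha_k^\vee\rangle,\qquad \theta=h_r(z_0)+h_k(z_0).$$
For $k'\in N'$ we have $h_{k'}(z)=ba_{k'j}$ and $d_{k'}(z)=d_{k'}(v)$. We show in both remaining subcases that $\theta>0$ and $\Delta(rz)\ne0$.

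*First suppose that $j$ is adjacent to $r$.* Then $h_r(z_0)\le-b$. No $k'\in N'$ is adjacent to $j$, since the cycle $\alpha_r,\alpha_{k'},\gamma$ would violate Lemma 4 at $z_0$.

We claim that $h_k(z_0)>|h_r(z_0)|$. If $\langle\gamma,\alpha_k^\vee\rangle>0$, then $j=k$ and $h_k(z_0)>b=|h_r(z_0)|$. Otherwise Lemma 4 applies to $\alpha_k^\vee+2\alpha_r^\vee+\alpha_{k'}^\vee+\gamma^\vee$, for any $k'\in N'$. It gives
$$h_k(z_0)>2|h_r(z_0)|-b\ge|h_r(z_0)|.$$

Thus $0<\theta<-h_k(z)$. By (F1), $\sum_{k'\in N'}g_{k'}(rz)=S'\theta$. By (∗), the corresponding sum over $N\cap K$ is at most
$$(S-|a_{kr}|)\theta+\max\bigl(|a_{kr}|\theta+h_k(z),0\bigr)<(S-1)\theta=S'\theta.$$
So $\Delta(rz)<0$.

*Now suppose that $j$ is not adjacent to $r$.* Then $j\ne k$, and $j$ is adjacent to some $k'\in N'$. We have $h_r(z_0)=0$ and $\langle\gamma,\alpha_k^\vee\rangle\le0$. Again $\theta=h_k(z_0)>0$. This is clear if the pairing is zero, and otherwise follows from Lemma 4 for the cycle $\alpha_k,\alpha_r,\alpha_{k'},\gamma$. Since $h_{k'}(z)<0$, fact (F1) gives
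$$\sum_{f\in N'}g_f(rz)<S'\theta.$$

Let $f\in N\cap K$. By (∗), $h_f(rz)$ equals $(|a_{kr}|-1)\theta$ if $f=k$, and $|a_{fr}|\theta$ otherwise. In both cases it is at least $\theta$, so $h_r(frz)\ge0$. Also $d_r(frz)=d_r(u)+\theta$, so $frz\notin P(u)$. Every element of $P(ru)\setminus P(u)$ has descent $r$. Hence $frz\notin P(ru)$.

If $frz$ belonged to $Q$, it would lie in $P(x_m)\setminus P(x_{m-1})$ for some $n<m<l$. It would then be joined to $P(x_{m-1})$ by both an $f$-edge and a $k_m$-edge. Since $k_m\ne f$, this contradicts Lemma 3.

So $g_f(rz)=h_f(rz)$. The sum over $N\cap K$ is therefore $(S-1)\theta=S'\theta$, and $\Delta(rz)>0$.

Every case is contradictory, so the Claim holds. ∎

### 5.3. The row of $p$

By the Claim and (1), $H_p$ is integral affine on $Q$. Explicitly,
$$H_p=\mu-\sum_r b_rd_r,\qquad \bar a_{iq}=b_r+\sum_{k\in K}a_{kr}\quad\text{for }r=(q,q').\tag{3}$$
Here $\mu=H_p(x_0)\ge0$. We will use the $b_r$ as the row of $p$ in the new Cartan matrix.

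**We have $b_r\le0$ for $r\ne p$.** Take an $r$-edge $x\lessdot y$ in $Q$. If $r$ shares a coordinate with $p$, then $H_p$ vanishes at both ends, so $b_r=0$.

Otherwise $\bar h_i(x)\le\bar h_i(y)$. If $H_p(x)>0$, apply Lemma 8 to $x\lessdot y$. If $H_p(y)<0$, apply it to $\bar s_ix\lessdot\bar s_iy$. In both cases $H_p=\bar h_i$ at both $x$ and $y$. In the remaining case $H_p(x)\le0\le H_p(y)$. So always $H_p(x)\le H_p(y)$, that is, $b_r\le0$.

**If $p$ occurs in $Q$, then $b_p=2$, and $b_r=0$ if and only if $a_{rp}=0$.** Let $m<l$ be the last position of $p$ in the word for $v$. On $P(x_m)$ we have $H_p=h_p$. So $b_r=a_{pr}$ for every $r$ with $t(r)\le m$. It remains to treat letters $r=(q,q')$ with $t(r)>m$.

Suppose that $a_{rp}\ne0$. Then $h_r(x_m)\ge c_m$, so $x_m\lessdot rx_m$ is an edge of $Q$ and $h_p(rx_m)\ge0$. Hence $H_p(rx_m)\ge0>H_p(x_m)$, and $b_r\ne0$.

Suppose instead that $a_{rp}=0$ but $b_r<0$. By (3), $\bar a_{iq}<0$, so $\bar a_{qi}<0$. By (U2), $p$ has a neighbour $r_1\ne r$ with first coordinate $q$. By (†), $t(r_1)<t(r)$. Symmetrically, $p$ has a neighbour $r_2\ne r$ with second coordinate $q'$ and $t(r_2)<t(r)$. These two letters are distinct, since otherwise they would equal $r$. By symmetry assume $t(r_1)<t(r_2)$. Lemma 7 applies to $\{r_1,r\}$ for the first projection and to $\{r_2,r\}$ for the second.

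If $t(p)<t(r_1)$, then $p$ is a parent of $r_2$. By Lemma 7(iii) there is a parent sequence from $r$ to $r_2$. Continue it through $p$ to a maximal one. This sequence avoids $r_1$, contradicting Lemma 7(iii).

So $t(r_1)<t(p)<t(r)$, and $p$ is the letter $j$ of Lemma 7 for $\{r_1,r\}$. Thus $b_{r_1}=a_{pr_1}=-1$. By Lemma 7(ii), $r$ has a parent $k$ with first coordinate $i$. We have $k\ne p$ because $a_{rp}=0$. Fibres have at most two letters, so $K=\{k\}$. By (†), $t(r_1)<t(k)<t(r)$, and so $a_{kr_1}=0$ by Lemma 7(i). Now (3) gives $\bar a_{iq}=-1$ when applied to $r_1$, and $\bar a_{iq}\le-2$ when applied to $r$. This is a contradiction.

### 5.4. Completing the induction

Define a new datum as follows. Give $p$ the weight coordinate $\mu$ and the row $(b_r)$, with diagonal entry $2$. If $p$ is a new letter, put $a_{rp}=-1$ when $b_r\ne0$, and $a_{rp}=0$ otherwise. Keep all other entries.

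By §5.3, the result is a generalized Cartan matrix with a dominant weight. Since $H_p(x_{n-1})=c_n$ whenever $k_n=p$, the sequence $k_1,\dots,k_l$ is a word with weights $c_1,\dots,c_l$. The datum is tight. Denote its functions and points by hats.

For $0\le m\le n\le l$, $n\ge1$, and any letter $k$ sharing a coordinate with $k_n$, we have
$$\hat h_k(\hat x_m)=H_k(x_m).\tag{4}$$
There are three cases.

- For $k=p$, this holds by construction.
- For $k\ne p$ and $n<l$, it holds because $P(x_n)$ is $s_k$-stable, by the old condition (U3) or because $k=k_n$.
- For $k\ne p$ and $n=l$, it is the Claim when $m<l$. When $m=l$, both sides vanish, because $a_{kp}=0$ and $H_k(v)=0$.

Summing (4) over a fibre gives
$$\bar h_{i_n}(x_m)=\sum_{\pi k=i_n}\hat h_k(\hat x_m).$$
Taking $m=0$ gives (U1). Taking differences of consecutive values of $m$ gives (U2). Equation (4) with $m=n-1$ gives (U3). The same argument applies to $D'$. This proves Proposition 9. ∎

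**Proof of Theorem 1.** Proposition 6 gives (c)⇒(a). Facts (G2) and (G3) give (a)⇒(b). Proposition 9 gives (b)⇒(c). The implication (a)⇒(d) is trivial, and (d)⇒(e) is (G3). If all $\lambda_i\in\{0,1\}$, then $c_1(L)$ is the sum of the Schubert classes in $H^2(X)$. So an isomorphism as in (e) matches $c_1(L)$ with $c_1(L')$, and (G2) gives (b). ∎

## 6. Consequences

**Corollary 10 (normal form).** *Among the data defining a given polarized Schubert variety, those whose words use the most distinct letters are all Cartan equivalent. Every datum defining it is unfolded by one of these, and uses at least half as many letters.*

*Proof.* Let $D$ use the most letters, and let $D'$ be any other datum for the variety. A common unfolding defines the same polarized variety and uses at least as many letters as $D$. So it is Cartan equivalent to $D$, and also to $D'$ if $D'$ uses the most letters. The bound follows from Lemma 7. ∎

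**Corollary 11.** *Suppose that neither $D$ nor $D'$ has letters $i,q$ in its word with*
$$\lambda_q=0,\qquad a_{qi}=-1,\qquad a_{iq}\le-2.$$
*Then the conditions of Theorem 1 hold if and only if $D$ and $D'$ are Cartan equivalent. In particular, Cartan equivalence classifies the Schubert varieties in all partial flag varieties with symmetric Cartan matrix, including types A, D and E.*

*Proof.* Suppose that an unfolding $\pi$ is not injective. Choose a fibre $\{k,r\}$ with $t(k)<t(r)$ and $t(r)$ minimal, and take $j$ from Lemma 7. By minimality, $j$ is the only letter of its fibre occurring before $t(r)$. So $j$ is a parent of $r$. By (U1), (U2) and (†), the letters $i=\pi k$ and $q=\pi j$ satisfy the displayed conditions. ∎

For $J=J'=\varnothing$ this recovers the theorem of Richmond and Slofstra.

### A counterexample to Chen's conjecture

Conjecture 1.5 of [Ch] states that isomorphic Schubert varieties of finite type are Cartan equivalent whenever their words use equally many distinct letters. This fails even within one simple group.

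Take type $C_6$, with $a_{56}=-2$ and $a_{65}=-1$. Consider the word
$$4,3,2,1,5,6,5$$
for the two weights $\lambda=\omega_3+\omega_4$ and $\lambda'=\omega_4+\omega_5$.

Each of these data is unfolded by the word $4,3,2,1,5,6,7$ in $A_7$, with the weight given by the same formula and with $\pi(7)=5$. Conditions (U1) and (U2) are immediate. Condition (U3) holds because $\tilde h_7(\tilde x_4)=0$ and $\tilde h_5(\tilde x_6)=c_6-c_5=0$. The diagram automorphism $i\mapsto8-i$ of $A_7$ exchanges the two unfolded data. So the two seven-dimensional Schubert varieties of type $C_6$ are isomorphic.

A Cartan equivalence between them would be an automorphism of the path $1,\dots,6$ preserving the entry $a_{56}=-2$. It would therefore be the identity, which does not take $\lambda$ to $\lambda'$.
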